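\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathcal{C}}
\newcommand\GG{\mathcal{G}}
\newcommand\End{\mathrm{End}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\pl{\mathfrak{p}}
\newcommand\RGV{R_{\mathrm{GV}}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Beyond the Gilbert--Varshamov bound in the sum-rank metric]
{Multilevel Algebraic Geometry codes and the Gilbert--Varshamov bound in the sum-rank metric}
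\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berardini and Caruso showed that linearized Algebraic Geometry codes beat the sum-rank Gilbert--Varshamov bound over $\F_q$, on an interval of relative distances, when $q\geq 121$ is a square. We improve their asymptotic bound by a multilevel construction using curves over extensions of $\F_q$. For $r\times r$ blocks with $r$ even, it reaches the rate $1-\frac32\delta-\frac1{q-1}$ for every $q$, prime fields included. By a probabilistic argument, we also prove that for every $q$ and every $r\geq2$ the asymptotic Gilbert--Varshamov bound is exceeded at all relative distances from $\frac12+\frac1{2r}$ up to the Plotkin threshold $1-q^{-r}$. For all large $q$, and for all squares $q\geq81$, the lower end of this interval drops to $\frac8{q-1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

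The sum-rank metric contains the Hamming metric and the rank metric as special cases. As for those two, a basic problem is to find the largest rate of a long code with prescribed relative distance. Throughout the paper, we set $k=\F_q$ and $\ell=\F_{q^r}$, and $\Phi:\ell\to\ell$ is the map $z\mapsto z^q$. We view $\End_k(\ell)$, which is a space of $r\times r$ matrices over $k$, as an $\ell$-vector space by multiplication on the left.

\begin{definition*}
The \emph{sum-rank weight} of $(\varphi_1,\dots,\varphi_s)\in\End_k(\ell)^s$ is $\sum_i\rk\varphi_i$. A \emph{code} with $s$ blocks is a $k$-subspace $\CC\subset\End_k(\ell)^s$. Its \emph{minimum distance} $d$ is the least weight of a nonzero codeword (infinite if $\CC=0$). Its \emph{rate} is $\dim_k\CC/(sr^2)$ and its \emph{relative distance} is $d/(sr)$.
\end{definition*}

\begin{definition*}
For $\delta\in(0,1)$, let $\alpha(\delta)$ be the supremum of the numbers $R$ such that, for infinitely many $s$, some code with $s$ blocks has rate at least $R$ and relative distance at least $\delta$. Restricting to $\ell$-linear codes, we obtain $\alpha_\ell(\delta)\leq\alpha(\delta)$.
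\end{definition*}

Let $N_j$ be the number of elements of rank $j$ in $\End_k(\ell)$, and set
\begin{equation}\label{eq:GV}
H(t)\coloneqq\inf_{\lambda\geq0}\Big(\lambda t+\log_q\sum_{j=0}^rN_jq^{-\lambda j}\Big),
\qquad
\RGV(\delta)\coloneqq1-\frac{H(r\delta)}{r^2}.
\end{equation}
A ball of radius $ts$ has $q^{sH(t)+o(s)}$ elements \cite[Sec.~IV]{BGR}, so $\RGV$ is the exact asymptotic form of the Gilbert--Varshamov (GV) bound. All our comparisons are made with $\RGV$. They hold \emph{a fortiori} for the simplified version of \cite{OPB}, which is the one used in \cite{BC,LCLC}.

We write $A(q)$ for Ihara's constant, that is, the upper limit of $\#X(k)/g$ over curves $X/k$ whose genus $g$ goes to infinity. One has $A(q)\leq\sqrt q-1$ \cite{VD}, with equality when $q$ is a square \cite{Ih,TVZ}. Moreover, $A(q)\geq c\log q$ for an absolute constant $c>0$ \cite{Se}.

\subsection*{Motivations}

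Berardini and Caruso \cite{BC} extended linearized Reed--Solomon codes \cite{MP} to curves of arbitrary genus. Their asymptotic theorem \cite[Thm.~4]{BC} reads, for $q$ a square,
\begin{equation}\label{eq:BC}
\alpha_\ell(\delta)\geq1-\delta-\frac2{\sqrt q-1}+\frac1{r(\sqrt q-1)}.
\end{equation}
They observed that this beats the GV bound on some interval when $q\geq121$. For large $q$ and $r$, the interval is roughly $2/\sqrt q<\delta<1-2/\sqrt q$.

Beelen, Berardini, Gruica and Montanucci \cite{BBGM} improved \eqref{eq:BC} by means of explicit towers, and treated non-square $q$ as well. However, the dimension estimate of \cite[Thm.~2]{BC} loses at least $r^2(g-1)$ on a curve of genus $g$. Hence no choice of curves can take it beyond the Tsfasman--Vl\u adu\c t--Zink line
\begin{equation}\label{eq:TVZ}
R=1-\delta-\frac1{A(q)}.
\end{equation}
Other asymptotic bounds come from concatenation with outer codes in the Hamming metric \cite{Chen,LCLC}. They can beat the GV bound when $r$ is small or $\delta$ is close to $1$. Finally, Abiad, Reijnders and Tait \cite{ART} gain a logarithmic factor over the GV bound for certain parameters, which does not affect the rate.

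This leaves two questions: can one go substantially beyond \eqref{eq:TVZ}, and for which $q$, $r$ and $\delta$ does the GV bound fail to be tight?

\subsection*{Our contribution}

We prove the following, where $y_+$ stands for $\max(y,0)$.

\begin{theorem*}
Let $q$ be any prime power and let $r\geq2$.
\begin{enumerate}[(i)]
\item For every divisor $e$ of $r$ and every $\delta\in(0,1)$,
\[
\alpha_\ell(\delta)\geq\sum_{j=1}^e\left(\frac1e\Big(1-\frac1{A(q^e)}\Big)-\frac\delta j\right)_+.
\]
In particular, $\alpha_\ell(\delta)\geq1-\frac32\delta-\frac1{q-1}$ when $r$ is even.
\item We have $\alpha_\ell(\delta)>\RGV(\delta)$ whenever $\frac12+\frac1{2r}\leq\delta<1-q^{-r}$.
\item If $A(q)\geq8$, we have $\alpha(\delta)>\RGV(\delta)$ whenever $\frac8{q-1}\leq\delta<1-q^{-r}$.
\end{enumerate}
\end{theorem*}

The case $e=1$ of (i) is the line \eqref{eq:TVZ}. It already implies \eqref{eq:BC}, but here it mainly serves as a building block. The case $e=2$ lies above \eqref{eq:TVZ} near both ends of the range of distances, by an amount which does not depend on $r$, and it needs no assumption on $q$. For even $r$, it gives geometric codes beating the GV bound for every $q\geq19$.

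Part (ii) removes every condition on the field: it applies to binary matrices of any size. Its proof is not constructive, and the gain may be very small when $r$ is large. The hypothesis of (iii) holds for all squares $q\geq81$ and for all sufficiently large $q$. In (ii) and (iii), the upper end $1-q^{-r}$ cannot be increased. We do not know whether the lower end can be replaced by $0$.

\subsection*{Organisation of the paper}

Section~\ref{sec:curves} provides the linearized Algebraic Geometry codes that we use as components. In Section~\ref{sec:multi} we assemble them into multilevel codes and prove (i). Section~\ref{sec:GV} contains the proofs of (ii) and (iii). In Section~\ref{sec:conclusion} we relate our methods to earlier ones and explain where they stop.

\section{Ore polynomials on algebraic curves}\label{sec:curves}

This section follows the construction of \cite{BC} for constant field extensions. We twist the Riemann--Roch spaces so that only two places contribute to the ramification term. The resulting parameters are those one expects from the Riemann--Roch theorem for maximal orders, which was used for codes in the Hamming metric in \cite{MS}.

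We allow any $r\geq1$. Let $X$ be a smooth projective geometrically irreducible curve of genus $g$ over $k$, with distinct rational places $\pl_0,\pl_1,\dots,\pl_s,\pl_\infty$. Set $K=k(X)$ and $L=\ell K$, and extend $\Phi$ to a generator of $\mathrm{Gal}(L/K)$. We regard $L$ as a function field of genus $g$ over $\ell$, and we identify the divisors of $K$ with the $\Phi$-invariant divisors of $L$. Each $\pl_i$ is thus a place of degree one of $L$.

\subsection{The division algebra}

For a divisor $B$ of $L$ and $j\geq0$, we write $B_j\coloneqq B+\Phi B+\dots+\Phi^{j-1}B$, with $B_0=0$.

\begin{lemma}\label{lem:x}
There exist $x\in K^\times$ and a divisor $B$ of $L$ of degree zero, whose support avoids $\pl_0,\dots,\pl_s,\pl_\infty$, such that $(x)=\pl_0-\pl_\infty+B_r$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $X$ and $F$ its Frobenius endomorphism. Since $k$ is finite, $J(k)$ and $J(\ell)$ are the groups of divisor classes of degree zero of $K$ and $L$. The endomorphism $N=1+F+\dots+F^{r-1}$ divides the isogeny $F^r-1$, so it is surjective on $J(\bar k)$. Choose $\beta$ with $N\beta=[\pl_\infty-\pl_0]$. Then $(F^r-1)\beta=(F-1)N\beta=0$, that is, $\beta\in J(\ell)$. By weak approximation, $\beta$ is represented by a divisor $B$ avoiding the given places. Now $\pl_0-\pl_\infty+B_r$ is a divisor of $K$ with trivial class in $J(k)$.
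\end{proof}

We fix such $x$ and $B$, and set $D\coloneqq L[T;\Phi]/(T^r-x)$, where $Ta=\Phi(a)T$ for $a\in L$. By \cite[Lem.~5]{BC}, an algebra of this form has no nonzero zero divisor if $x$ has valuation coprime to $r$ at some place of $K$ which is inert in $L$. The place $\pl_0$ has this property.

For $f=\sum_{j=0}^{r-1}a_jT^j\in D$, let $M_f$ be the matrix of right multiplication by $f$ in the $L$-basis $1,T,\dots,T^{r-1}$. For $0\leq u,v<r$, its entries are
\[
(M_f)_{u,v}=\begin{cases}\Phi^v(a_{u-v})&\text{if }u\geq v,\\ x\,\Phi^v(a_{u-v+r})&\text{if }u<v.\end{cases}
\]
By the previous paragraph, $\det M_f\neq0$ when $f\neq0$.

\subsection{Riemann--Roch spaces and evaluation}

Let $\mathcal L(E)$ denote the Riemann--Roch space of a divisor $E$ of $L$. For $m\in\Z$, we define
\[
\Lambda(m)\coloneqq\bigoplus_{j=0}^{r-1}\mathcal L\Big(B_j+\Big\lfloor\frac{m-j}r\Big\rfloor\pl_\infty\Big)\,T^j\subset D.
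\]

\begin{lemma}\label{lem:RR}
We have $\dim_\ell\Lambda(m)\geq m+1-rg$. Moreover, $\det M_f\in\mathcal L(m\pl_\infty)$ for all $f\in\Lambda(m)$.
\end{lemma}

\begin{proof}
The first claim follows from Riemann's inequality, because $\deg B_j=0$ and $\sum_{j=0}^{r-1}\lfloor(m-j)/r\rfloor=m-r+1$.

For the second one, note that $\Phi^vB_{u-v}=B_u-B_v$ if $u\geq v$, and that $\Phi^vB_{u-v+r}=B_r+B_u-B_v$ if $u<v$. Since $(x)\geq B_r-\pl_\infty$, in both cases the entry $(M_f)_{u,v}$ is zero or has divisor at least
\[
B_v-B_u-\frac{m-u+v}r\,\pl_\infty.
\]
Along any permutation of $\{0,\dots,r-1\}$, these lower bounds add up to $-m\pl_\infty$.
\end{proof}

For $1\leq i\leq s$, we have $x(\pl_i)\in k^\times$. Choose $y_i\in\ell^\times$ of norm $x(\pl_i)$ and put $\tau_i=y_i\Phi\in\End_k(\ell)$, so that $\tau_i^r=x(\pl_i)$. The coefficients of $f=\sum_ja_jT^j\in\Lambda(m)$ are regular at $\pl_i$, and we set
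\[
\varepsilon_i(f)\coloneqq\sum_{j=0}^{r-1}a_j(\pl_i)\,\tau_i^j\in\End_k(\ell).
\]

\begin{proposition}\label{prop:base}
For every integer $d\geq1$, there is an $\ell$-linear code in $\End_k(\ell)^s$ of minimum distance at least $d$ and of dimension at least $r(s-g)-d+1$ over $\ell$.
\end{proposition}

\begin{proof}
Let $m=rs-d$ and let $f\in\Lambda(m)$ be nonzero. For all $i$ and $v$, we have
\[
\tau_i^v\circ\varepsilon_i(f)=\sum_{u=0}^{r-1}(M_f)_{u,v}(\pl_i)\,\tau_i^u.
\]
So, for $z\in\ker\varepsilon_i(f)$, the row vector $(\tau_i^u(z))_u$ lies in the left kernel of $M_f(\pl_i)$. Each $\tau_i^u$ is a nonzero multiple of $\Phi^u$. By the nonvanishing of the Moore determinant, $k$-independent elements $z$ therefore give $\ell$-independent vectors. Hence $\dim_k\ker\varepsilon_i(f)$ is at most the corank of $M_f(\pl_i)$, which is at most $v_{\pl_i}(\det M_f)$.

By Lemma~\ref{lem:RR}, the nonzero function $\det M_f$ has at most $m$ zeros, counted with multiplicity. Thus $\sum_i\rk\varepsilon_i(f)\geq rs-m=d$. In particular the $\ell$-linear map $(\varepsilon_1,\dots,\varepsilon_s)$ is injective on $\Lambda(m)$, and its image has the required parameters.
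\end{proof}

\section{Multilevel linearized Algebraic Geometry codes}\label{sec:multi}

Curves over an extension of $k$ have many more points, relative to their genus, than curves over $k$. Applied over such an extension, Proposition~\ref{prop:base} only produces codewords in a subalgebra of $\End_k(\ell)$. We fill the rest of the space with further levels.

\subsection{The code construction}

Let $e$ be a divisor of $r$ and let $k'=\F_{q^e}\subset\ell$. The maps $\Phi^i$ for $0\leq i<r$ form an $\ell$-basis of $\End_k(\ell)$, and those with $e\mid i$ form an $\ell$-basis of $\End_{k'}(\ell)$. Therefore
\begin{equation}\label{eq:decomp}
\End_k(\ell)=\bigoplus_{j=0}^{e-1}\End_{k'}(\ell)\,\Phi^j.
\end{equation}

\begin{definition}
Let $\CC_0,\dots,\CC_{e-1}\subset\End_{k'}(\ell)^s$ be $\ell$-linear codes. The associated \emph{multilevel code} is $\CC_0\oplus\CC_1\Phi\oplus\dots\oplus\CC_{e-1}\Phi^{e-1}\subset\End_k(\ell)^s$, where $\Phi^j$ is composed with each block.
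\end{definition}

\begin{lemma}\label{lem:rank}
Let $0\leq j<e$ and $\varphi=\varphi_0+\varphi_1\Phi+\dots+\varphi_j\Phi^j$ with $\varphi_i\in\End_{k'}(\ell)$. Then $\rk_k\varphi\geq(e-j)\rk_{k'}\varphi_j$.
\end{lemma}

\begin{proof}
We extend scalars from $k$ to $k'$, which preserves ranks. We have $k'\otimes_k\ell=\bigoplus_{u\in\Z/e\Z}V_u$, where $V_u$ is the subspace on which $1\otimes c$ acts as $c^{q^u}\otimes1$ for all $c\in k'$. The map $\Phi$ sends $V_u$ bijectively to $V_{u-1}$. A $k'$-linear map $\psi$ preserves each $V_u$, and has rank $\rk_{k'}\psi$ on it.

For $0\leq u,v<e-j$, consider the component $V_{j+u}\to V_v$ of $\varphi$. If $u>v$, then $j<j+u-v\leq e-1$, so this component vanishes. If $u=v$, it is induced by $\varphi_j\Phi^j$. These components thus form a block triangular submatrix of $\varphi$ with $e-j$ diagonal blocks, each of rank $\rk_{k'}\varphi_j$.
\end{proof}

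\subsection{Parameters of the codes}

\begin{theorem}\label{th:param}
Suppose that some curve of genus $g$ over $\F_{q^e}$ has at least $s+2$ rational places. For every integer $d\geq1$, there is an $\ell$-linear code $\CC\subset\End_k(\ell)^s$ of minimum distance at least $d$ with
\[
\dim_\ell\CC\geq\sum_{j=1}^e\Big(\frac re(s-g)-\Big\lceil\frac dj\Big\rceil+1\Big)_+.
\]
Consequently, for all $\delta\in(0,1)$,
\begin{equation}\label{eq:multi}
\alpha_\ell(\delta)\geq\sum_{j=1}^e\left(\frac1e\Big(1-\frac1{A(q^e)}\Big)-\frac\delta j\right)_+.
\end{equation}
\end{theorem}

\begin{proof}
For $0\leq j<e$, let $\CC_j$ be the code given by Proposition~\ref{prop:base} for the extension $\ell/k'$ and the distance $\lceil d/(e-j)\rceil$. Let $\CC$ be the associated multilevel code. The bound on the dimension follows from \eqref{eq:decomp}. Given a nonzero codeword, let $j$ be the largest index for which its component in $\CC_j$ is nonzero. Applying Lemma~\ref{lem:rank} to each block, we see that its weight is at least $(e-j)\lceil d/(e-j)\rceil\geq d$.

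For \eqref{eq:multi}, take curves with $g\to\infty$ and $s/g\to A(q^e)$, put $d=\lceil\delta rs\rceil$, and divide by $rs$.
\end{proof}

Since $A(q^2)=q-1$, the choice $e=2$ gives an explicit bound over every finite field.

\begin{corollary}\label{cor:even}
If $r$ is even, then
\[
\alpha_\ell(\delta)\geq\max\left(1-\frac32\delta-\frac1{q-1},\ \frac12\Big(1-\delta-\frac1{q-1}\Big)\right).
\]
\end{corollary}

\begin{remark}
As $A(q)\leq\sqrt q-1$, this bound lies strictly above \eqref{eq:TVZ} when $\delta<\frac{2\sqrt q}{q-1}$ and when $1-\delta<\frac{2\sqrt q+1}{q-1}$. Here are two values for $q=121$ and $r=10$. The estimates of $\RGV$ come from Lemma~\ref{lem:H} below.
\[
\begin{array}{c|cccc}
\delta&\text{bound \eqref{eq:BC}}&\text{line \eqref{eq:TVZ}}&\RGV&\text{Corollary \ref{cor:even}}\\\hline
0.1&0.71&0.80&\leq0.81&0.841\ldots\\
0.9&<0&0&\leq0.01&0.045\ldots
\end{array}
\]
\end{remark}

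\subsection{The case of odd block size}

The construction with two levels extends to odd $r$ if we only ask for $k$-linear codes. We set
\[
a\coloneqq\lceil r/2\rceil,\qquad b\coloneqq\lfloor r/2\rfloor,\qquad G\coloneqq2a^2+2b^2\leq r^2+1.
\]

\begin{proposition}\label{prop:odd}
For all $r\geq2$ and $\delta\in(0,1)$,
\[
\alpha(\delta)\geq1-\frac{2r-b}r\,\delta-\frac G{r^2(q-1)}.
\]
\end{proposition}

\begin{proof}
For even $r$, this follows from Corollary~\ref{cor:even}. Assume that $r$ is odd. Let $k'=\F_{q^2}$, and denote its conjugation over $k$ by a bar. Let $P$ be an $a\times r$ matrix over $k'$ whose columns form a $k$-basis of $(k')^b\times k$. The $2a\times r$ matrix $\widetilde P$ obtained by stacking $P$ on $\overline P$ has rank $r$. Hence any $M\in M_r(k)$ has the same rank as
\[
\widetilde PM\widetilde P^{\,\mathsf T}=\begin{pmatrix}M_0&M_1\\\overline{M_1}&\overline{M_0}\end{pmatrix},
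\qquad M_0=PMP^{\mathsf T},\quad M_1=PM\overline P^{\mathsf T}.
\]
In particular $\rk M\geq\rk M_0$. The last row of $P$ has entries in $k$, so rows $a$ and $2a$ of this block matrix are equal, and so are columns $a$ and $2a$. If $M_0=0$, the last row and the last column of $M_1$ therefore vanish. In that case $\rk M=2\rk M_1'$, where $M_1'$ is the upper left $b\times b$ corner of $M_1$.

Take a curve of genus $g$ over $k'$ with at least $s+2$ rational places. Proposition~\ref{prop:base} provides codes $\CC_0\subset M_a(k')^s$ and $\CC_1\subset M_b(k')^s$ of minimum distances at least $d$ and $\lceil d/2\rceil$. Their codimensions over $k$ are at most $2ad+2a^2g$ and $bd+2b^2g$. Let $\CC\subset M_r(k)^s$ be the preimage of $\CC_0\times\CC_1$ under the map $M\mapsto(M_0,M_1')$, applied to each block.

A nonzero word of $\CC$ either has a nonzero image in $\CC_0$, or has twice the weight of its image in $\CC_1$. In both cases its weight is at least $d$. The codimension of $\CC$ is at most $(2r-b)d+Gg$. We conclude by letting $s/g\to q-1$, with $d=\lceil\delta rs\rceil$.
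\end{proof}

\section{Comparison with the Gilbert--Varshamov bound}\label{sec:GV}

From now on, $r\geq2$. With the notation $[n]\coloneqq\prod_{i=1}^n(1-q^{-i})$, the classical count of matrices by rank reads
\begin{equation}\label{eq:Nj}
N_j=q^{j(2r-j)}\frac{[r]^2}{[j]\,[r-j]^2}.
\end{equation}

\subsection{Large distances, over every finite field}

We draw random codes whose blocks are confined to a Delsarte--Gabidulin code \cite{De,Ga}. For $1\leq m\leq r$, this is the $\ell$-span $\GG_m$ of $1,\Phi,\dots,\Phi^{m-1}$. Write $c(\varphi)\coloneqq\dim_k\ker\varphi$. A nonzero $\varphi\in\GG_m$ is a polynomial of degree at most $q^{m-1}$, so $c(\varphi)\leq m-1$. For a fixed $\delta\in(0,1)$, we set
\[
Z_m(\lambda)\coloneqq\frac1{\#\GG_m}\sum_{\varphi\in\GG_m}q^{\lambda c(\varphi)},
\qquad
F_m(\lambda)\coloneqq\lambda r(1-\delta)-\log_qZ_m(\lambda).
\]
Since $\GG_r=\End_k(\ell)$, Equation~\eqref{eq:GV} says that $r^2\RGV(\delta)=\sup_{\lambda\geq0}F_r(\lambda)$.

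\begin{lemma}\label{lem:random}
For all $1\leq m\leq r$ and $\lambda\geq0$, we have $r^2\alpha_\ell(\delta)\geq F_m(\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $F_m(\lambda)>0$. Let $\kappa=\lfloor sF_m(\lambda)/r\rfloor$ and choose an $\ell$-linear map $\ell^\kappa\to\GG_m^s$ uniformly at random. The image of a fixed nonzero vector is uniform in $\GG_m^s$. By Markov's inequality, its weight is less than $\delta rs$ with probability at most
\[
Z_m(\lambda)^s\,q^{-\lambda rs(1-\delta)}=q^{-sF_m(\lambda)}.
\]
There are $q^{r\kappa}-1<q^{sF_m(\lambda)}$ nonzero vectors. Hence some map sends all of them to words of weight at least $\delta rs$. Its image has rate $\kappa/(rs)$, which tends to $F_m(\lambda)/r^2$.
\end{proof}

The next proposition is the key point: between two consecutive integers, a suitable Gabidulin code has smaller moments than the full matrix space.

\begin{proposition}\label{prop:descartes}
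Let $1\leq m\leq r-1$. Then $Z_m(\lambda)<Z_r(\lambda)$ for $m-1<\lambda<m$. Moreover, $Z_m(m)=Z_r(m)$ and $Z_m'(m)>Z_r'(m)$.
\end{proposition}

\begin{proof}
Let $W\subset\ell$ be a $k$-subspace of dimension $w$, with $1\leq w\leq m$. The restriction map $\GG_w\to\Hom_k(W,\ell)$ is injective, hence bijective. So the restriction is surjective on $\GG_m$ and on $\GG_r$, and in both spaces the proportion of elements vanishing on $W$ is $q^{-rw}$. For an integer $j\geq0$, the number $q^{jc(\varphi)}$ counts the $j$-tuples of elements of $\ker\varphi$. Summing over all $j$-tuples of elements of $\ell$, we obtain $Z_m(j)=Z_r(j)$ for $j=0,1,\dots,m$.

Let $p_{m,c}$ be the proportion of elements of $\GG_m$ whose kernel has dimension $c$. Then $Z_m(\lambda)-Z_r(\lambda)=Q(q^\lambda)$, where
\[
Q(z)=\sum_{c=0}^r(p_{m,c}-p_{r,c})\,z^c.
\]
For $m\leq c\leq r-1$ we have $p_{m,c}=0$, so the coefficient of $z^c$ is negative. The leading coefficient $q^{-rm}-q^{-r^2}$ is positive. The sequence of coefficients thus has at most $m+1$ sign changes. By Descartes' rule of signs, $Q$ has at most $m+1$ positive roots, counted with multiplicity. These must be $1,q,\dots,q^m$, and they are all simple. As $Q$ is positive beyond $q^m$, it is negative on $(q^{m-1},q^m)$, and $Q'(q^m)>0$.
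\end{proof}

Let $\mu(\lambda)$ be the derivative of $\log_qZ_r(\lambda)$. It is the mean of $c\in\{0,\dots,r\}$ for the weights $N_{r-c}\,q^{\lambda c}$, and it is a continuous increasing function of $\lambda$. We put
\[
\delta_*\coloneqq1-\frac{\mu(r-1)}r.
\]

\begin{lemma}\label{lem:threshold}
We have $\delta_*<\frac12+\frac1{2r}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Nj}, the weights at $\lambda=r-1$ are proportional to $w_c=q^{c(r-1-c)}/([c]^2[r-c])$. If $c+c'=r-1$ and $c>c'\geq0$, then
\[
\frac{w_c}{w_{c'}}=\frac{[c']^2\,[c+1]}{[c]^2\,[c'+1]}=\frac{[c']}{[c]}\cdot\frac{1-q^{-c-1}}{1-q^{-c'-1}}>1.
\]
Hence the mean over $\{0,\dots,r-1\}$ exceeds $(r-1)/2$. Adding the value $c=r$ increases it further, so $\mu(r-1)>(r-1)/2$.
\end{proof}

\begin{theorem}\label{th:large}
For every $q$ and every $r\geq2$, we have $\alpha_\ell(\delta)>\RGV(\delta)$ for $\delta_*\leq\delta<1-q^{-r}$. In particular, this holds for $\frac12+\frac1{2r}\leq\delta<1-q^{-r}$.
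\end{theorem}

\begin{proof}
Set $\gamma=r(1-\delta)$, so that $rq^{-r}<\gamma\leq\mu(r-1)$. The function $F_r$ is concave, with derivative $\gamma-\mu(\lambda)$. By Lemma~\ref{lem:random}, it suffices to find $m$ and $\lambda\geq0$ such that $F_m(\lambda)$ exceeds the supremum of $F_r$ on $[0,\infty)$.

Suppose first that $\gamma\leq\mu(0)$. The supremum is then $F_r(0)=0$. All nonzero elements of $\GG_1$ are invertible, so $F_1(0)=0$ and $F_1'(0)=\gamma-rq^{-r}>0$. We take $m=1$ and a small $\lambda>0$.

Otherwise, $\gamma=\mu(\lambda_0)$ for some $\lambda_0\in(0,r-1]$, and the supremum is $F_r(\lambda_0)$. Let $m=\lceil\lambda_0\rceil$ and apply Proposition~\ref{prop:descartes}. If $\lambda_0<m$, then $F_m(\lambda_0)>F_r(\lambda_0)$. If $\lambda_0=m$, then $F_m(m)=F_r(m)$ and $F_m'(m)<F_r'(m)=0$, so any $\lambda$ slightly smaller than $m$ will do.
\end{proof}

For instance, when $q=r=2$, we have $\delta_*=15/28$. At $\delta=0.55$, the choice $m=1$ gives a rate of about $0.034$, whereas $\RGV$ is about $0.024$.

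\begin{remark}
The upper end of the interval is optimal, by Plotkin's averaging argument. Let $\varphi$ be one block of a uniformly random word of a code $\CC$. It kills any given nonzero vector with probability at least $q^{-r}$, so the mean of $q^{c(\varphi)}$ is at least $1+(q^r-1)q^{-r}$. By convexity, $q^c\leq1+c(q^r-1)/r$ for $0\leq c\leq r$. Thus the mean of $c(\varphi)$ is at least $rq^{-r}$, and the relative distance $\delta$ of $\CC$ satisfies $\delta(1-1/\#\CC)\leq1-q^{-r}$. It follows that $\alpha(\delta)=0$ for $\delta>1-q^{-r}$.
\end{remark}

\subsection{Small distances}

Below $\delta_*$, we use the geometric codes of Section~\ref{sec:multi}. Let $h(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$.

\begin{lemma}\label{lem:H}
The function $H$ is concave. If $t\in[0,r)$ has integer part $j$ and fractional part $\theta$, then
\begin{equation}\label{eq:H1}
H(t)\geq(1-\theta)\log_qN_j+\theta\log_qN_{j+1}+\frac{h(\theta)}{\ln q}.
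\end{equation}
If moreover $t\leq r-1$, then
\begin{equation}\label{eq:H2}
H(t)\geq2rt-t^2-\theta(1-\theta)+\frac{h(\theta)}{\ln q}.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $H$ is an infimum of affine functions. For \eqref{eq:H1}, keep only the terms of index $j$ and $j+1$ in \eqref{eq:GV}, and apply the inequality of arithmetic and geometric means with weights $1-\theta$ and $\theta$. For $j\leq r-1$, Equation~\eqref{eq:Nj} gives
\[
\frac{N_j}{q^{j(2r-j)}}=\prod_{i=1}^j\frac{(1-q^{-(i+r-j)})^2}{1-q^{-i}}\geq1,
\]
because $(1-q^{-i-1})^2\geq1-q^{-i}$. Since $(1-\theta)j^2+\theta(j+1)^2=t^2+\theta(1-\theta)$, we get \eqref{eq:H2}.
\end{proof}

We introduce the concave functions
\[
U(t)\coloneqq H(t)-rt,\qquad V(t)\coloneqq H(t)-(2r-b)t.
\]
Write $t=r\delta$. By Theorem~\ref{th:param} with $e=1$ and by Proposition~\ref{prop:odd}, we have $\alpha(\delta)>\RGV(\delta)$ as soon as
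\begin{equation}\label{eq:criteria}
U(t)>\frac{r^2}{A(q)}\qquad\text{or}\qquad V(t)>\frac G{q-1}.
\end{equation}
When $r$ is even, the same conclusion holds for $\alpha_\ell$, by Corollary~\ref{cor:even}.

\begin{corollary}
If $q\geq19$ and $r$ is even, the multilevel codes with $e=2$ beat the GV bound at $\delta=1/4$.
\end{corollary}

\begin{proof}
Here $G=r^2$. If $4\mid r$, then \eqref{eq:H2} gives $V(r/4)\geq r^2/16>r^2/(q-1)$. Otherwise it gives $V(r/4)\geq(r^2-4)/16+\log_q2$. This also exceeds $r^2/(q-1)$, because $2^{q-1}>q^4$ for $q\geq19$.
\end{proof}

\begin{theorem}\label{th:all}
Assume that $A(q)\geq8$. For every $r\geq2$, we have
\[
\alpha(\delta)>\RGV(\delta)\qquad\text{for all }\ \frac8{q-1}\leq\delta<1-q^{-r}.
\]
When $r$ is even, the same is true of $\alpha_\ell$.
\end{theorem}

\begin{proof}
The hypothesis forces $q\geq81$. We set
\[
t_0=\frac{8r}{q-1}\leq\frac r{10},\qquad
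t_1=\begin{cases}r/4&\text{if }r\neq3,\\9/16&\text{if }r=3,\end{cases}\qquad
t_2=\frac{r+1}2.
\]
Theorem~\ref{th:large} covers $t\geq t_2$. By \eqref{eq:criteria} and concavity, it remains to check that $U>r^2/8$ at $t_1$ and $t_2$, and that $V>G/(q-1)$ at $t_0$ and $t_1$. We note that, for $t\leq1$, Equation~\eqref{eq:H2} becomes
\begin{equation}\label{eq:H3}
H(t)\geq(2r-1)t+\frac{h(t)}{\ln q}.
\end{equation}

\emph{The function $U$.} For $r\geq4$, Equation~\eqref{eq:H2} gives $U(t_1)\geq\frac3{16}r^2-\frac14>\frac18r^2$. For $r\in\{2,3\}$, Equation~\eqref{eq:H3} gives $U(t_1)>(r-1)t_1=\frac18r^2$. For $r\geq3$ we have $t_2\leq r-1$, and so $U(t_2)\geq\frac14(r^2-2)>\frac18r^2$. For $r=2$, we have $N_1\geq q^3$ and $N_2>q^4/4$. Then \eqref{eq:H1} gives $H(\frac32)\geq\frac12\log_q(4N_1N_2)>\frac72$, whence $U(t_2)>\frac12$.

\emph{The function $V$, for $r\geq4$.} As $b\geq(r-1)/2$, Equation~\eqref{eq:H2} gives
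\[
V(t_1)\geq\frac{r^2-2r-4}{16}>\frac{r^2+1}{80}\geq\frac G{q-1}.
\]
If $r\leq10$, then $t_0\leq1$ and $V(t_0)\geq(b-1)t_0\geq rt_0/5$ by \eqref{eq:H3}. If $r>10$, we use $\theta(1-\theta)\leq t$ in \eqref{eq:H2} and get $V(t_0)\geq(b-1-t_0)t_0\geq rt_0/5$. In both cases,
\[
V(t_0)\geq\frac{8r^2}{5(q-1)}>\frac G{q-1}.
\]

\emph{The function $V$, for $r\in\{2,3\}$.} Here $b=1$, so $V(t)\geq h(t)/\ln q$ on $[0,1]$. Since $t_0\leq t_1\leq1-t_0$, we have $h(t_1)\geq h(t_0)$. It is therefore enough to show that $(q-1)h(t_0)>G\ln q$. From $h(t)\geq t(\ln(1/t)+1-t)$ and $t_0\leq\frac3{10}$, we deduce
\[
(q-1)h(t_0)-G\ln q\geq8r\Big(\ln\frac{q-1}{8r}+\frac7{10}\Big)-G\ln q.
\]
The right-hand side increases with $q$, because $8r>G$. At $q=81$, it is larger than $36-18$ for $(r,G)=(2,4)$ and larger than $45-44$ for $(r,G)=(3,10)$. Hence it is positive.
\end{proof}

\begin{remark}
Three levels can reach still smaller distances. Let $q$ be a square and let $r\geq9$ be a multiple of $3$. Theorem~\ref{th:param} with $e=3$ gives $\alpha_\ell(\delta)\geq1-\frac{11}6\delta-1/(q^{3/2}-1)$. On the other hand, \eqref{eq:H2} gives $\RGV(\delta)\leq(1-\delta)^2+\delta/r$ for $\delta\leq1-1/r$. The GV bound is thus exceeded whenever $\delta(\frac1{18}-\delta)>1/(q^{3/2}-1)$.
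\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have improved the asymptotic bound of \cite{BC}, and shown that for blocks of size at least $2$ the GV bound is not tight over any finite field, on about half of the range of distances. Over large fields, this holds on almost the whole range.

\subsection{Comparison with earlier constructions}

Multilevel codes are a form of generalized concatenation, in the sense of Blokh and Zyablov \cite{BZ}. When $e=r$, the components $\CC_j$ are codes in the Hamming metric and we recover Chen's construction \cite[Thm.~2.1]{Chen}, which he also combined with classical Algebraic Geometry codes. In particular, Theorem~\ref{th:param} for $e=r$ is essentially his. At small distances, the bound \eqref{eq:multi} has slope $-(1+\frac12+\dots+\frac1e)$, while $\RGV$ is close to $(1-\delta)^2$ for large $r$. To beat the latter there for large $r$, one must keep $e$ small, and this is why the components have to be sum-rank codes.

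The idea of improving a random coding bound by a non-uniform choice of letters goes back to the study of expurgated exponents, where it is tied to the failure of positive definiteness of a kernel \cite{Je,Bl}. Gabidulin codes were used as inner codes in \cite{Chen,LCLC}, where only their minimum distance enters the estimates. Theorem~\ref{th:large} uses their whole rank distribution, through Proposition~\ref{prop:descartes}.

\subsection{Perspectives}

One would like to prove that $\alpha(\delta)>\RGV(\delta)$ on all of $(0,1-q^{-r})$, for every $q$ and every $r\geq2$. We have not achieved this, and both of our methods meet an obstacle. For multilevel codes, a very small $\delta$ calls for a large $e$, but $1+\frac12+\dots+\frac1e>2$ as soon as $e\geq4$. For random codes, the distances $\delta<\delta_*$ correspond to $\lambda>r-1$, where Proposition~\ref{prop:descartes} has no analogue. Indeed, we have
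\[
q^{\lambda c(\varphi)}=\sum_{W\subset\ker\varphi}\ \prod_{i=0}^{\dim W-1}(q^\lambda-q^i),
\]
where $W$ runs over $k$-subspaces. (For a positive integer $\lambda$ this sorts $\lambda$-tuples by their span, and both sides are polynomials in $q^\lambda$.) For $\lambda\geq r-1$, all the products are nonnegative. In any subspace of $\End_k(\ell)$, the proportion of elements vanishing on $W$ is at least $q^{-r\dim W}$. So no subspace has a smaller moment than the full space.

A second open question is whether, for fixed $q$ and $\delta$, the rate $\alpha(\delta)$ tends to the Singleton bound $1-\delta$ as $r$ goes to infinity.

\end{document}
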